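\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\pof}{\noindent{\em Proof: }}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\f}{\mathbf f}
\newcommand{\dU}{\dot U}
\newcommand{\dB}{\dot B}
\newcommand{\dC}{\dot C}
\newcommand{\dia}{\diamondsuit}
\newcommand{\END}{\operatorname{END}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Positivity for modified quantum groups of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The indecomposable $1$-morphisms of the Kac--Moody $2$-category give a basis of the modified quantum enveloping algebra. It is proved that the coproduct of this basis is positive, for every symmetrizable Cartan datum and every ground field. For symmetric data and geometric parameters in characteristic zero, the basis is shown to be Lusztig's canonical basis, as Webster expected. For every non-symmetric Cartan matrix, Lusztig's basis is shown to have a negative structure constant for the product and another for the coproduct. Consequently the quantum function algebra of every simple group has a positive basis, while its dual canonical basis is positive only in the simply laced case.
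\end{abstract}

\maketitle

\section{Introduction}

Lusztig conjectured in \cite[25.4.2]{lu} that, for a symmetric Cartan datum, the product and the coproduct of the modified quantum enveloping algebra $\dU$ have structure constants in $\N[v,v^{-1}]$ with respect to the canonical basis $\dB$. Jakobsen and Zhang \cite{jz} obtained the assertion about the coproduct in type $A$, by embedding quantum matrices into the negative part of a larger quantum group. The coproduct in affine type $A$ was treated by Fan and Li \cite{fl} and by Fu \cite{fu}. Recently Fang and He \cite{fh1,fh2,fh3} proved the whole conjecture by their method of thickening. A second basis of $\dU$, which Webster calls the orthodox basis, comes from the $2$-category of Khovanov--Lauda \cite{kl3} and Rouquier \cite{r1}. It exists for every Cartan datum and every field. Its product is positive by construction, but its definition gives no such information about the coproduct. Webster \cite{w1} identified it with $\dB$ in finite simply laced type and left the other symmetric types open. Lee \cite{lee} has shown that the two bases always have the same crystal.

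In this paper we treat all Cartan data. We prove that the coproduct of every orthodox basis is positive, with no hypothesis on the Cartan datum, the field or the parameters (Theorem~\ref{pos}). We then show that for every symmetric datum the orthodox basis attached to a quiver in characteristic zero is $\dB$ (Theorem~\ref{same}). This answers Webster's question for $\dU$, and it exhibits both halves of Lusztig's conjecture as a special case of Theorem~\ref{pos}. Finally we prove the converse of Lusztig's conjecture: whenever the Cartan matrix is not symmetric, both the product and the coproduct of $\dB$ have a negative structure constant (Theorem~\ref{neg}). Negative constants for the product were known in certain types, such as $G_2$, $C_3$ and $B_4$, from examples of Yamane and Tsuchioka \cite{ts}. Our example is uniform and includes $B_2$. The consequences for quantum function algebras are given in the last section.

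Two of the ideas we use are taken from Fang and He \cite{fh1,fh2}: enlarging the Dynkin diagram, and exhausting a lowest weight module by Demazure modules. The passage between extremal vectors in Section~4 is the analogue of a result of Kashiwara \cite[\S8]{k2}, whose argument was adapted to orthodox bases in \cite{lee}. We deduce it from the fact that two mutually inverse positive matrices are monomial.

\section{Lusztig's basis}

We follow the conventions of \cite{lu}. Let $(I,\cdot)$ be a Cartan datum, and put $d_i=i\cdot i/2$ and $a_{ij}=i\cdot j/d_i$. The datum is symmetric if all $d_i=1$. We write
$$q=v^{-1},\quad v_i=v^{d_i},\quad q_i=q^{d_i},\quad [m]_i=\frac{v_i^m-q_i^m}{v_i-q_i},\quad \A=\Z[v,q],\quad \A_+=\N[v,q].$$
The weight lattice is $X=\Z^I$, with simple roots $\alpha_j=(a_{ij})_{i\in I}$. Nothing is lost by this choice, since for any root datum the structure constants below depend on a weight $\zeta$ only through the integers $\zeta_i=\langle i,\zeta\rangle$.

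Let $\f$ be Lusztig's algebra, with generators $\theta_i$, degree $|x|\in\N[I]$, twisted coproduct $r$ and canonical basis $B$. The maps $x\mapsto x^\pm$ identify $\f$ with $U^\pm$. The skew derivations $r_i$ and ${}_ir$ send $\theta_j$ to $\delta_{ij}$ and satisfy
$$r_i(xy)=v^{|y|\cdot i}r_i(x)y+xr_i(y),\qquad {}_ir(xy)={}_ir(x)y+v^{|x|\cdot i}x\,{}_ir(y).$$
The coproduct of $U$ is given by $\Delta E_i=E_i\otimes1+\tilde K_i\otimes E_i$ and $\Delta F_i=F_i\otimes\tilde K_{-i}+1\otimes F_i$. If $r(c)=\sum r_c^{c',c''}c'\otimes c''$ in a homogeneous bar invariant basis of $\f$, then \cite[3.1.5]{lu}
\begin{equation}\label{delta}
\Delta(c^+)=\sum r_c^{c',c''}\,c'^+\tilde K_{|c''|}\otimes c''^+,\qquad
\Delta(c^-)=\sum \overline{r_c^{c',c''}}\,c'^-\otimes\tilde K_{-|c'|}c''^-.
\end{equation}
The coproduct of $\dU$ is the family of maps
$$\Delta_{\zeta',\zeta''}:\dU1_{\zeta'+\zeta''}\longrightarrow\dU1_{\zeta'}\otimes\dU1_{\zeta''},\qquad u1_{\zeta'+\zeta''}\mapsto\Delta(u)(1_{\zeta'}\otimes1_{\zeta''}).$$
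We say that the product, or the coproduct, of a basis is {\em positive} if all of its structure constants lie in $\A_+$.

For dominant weights $\lambda,\mu$, let ${}^\omega\Lambda_\lambda$ and $\Lambda_\mu$ be the simple integrable modules with lowest weight vector $\xi=\xi_{-\lambda}$ and highest weight vector $\eta=\eta_\mu$. Their canonical bases consist of the non-zero vectors $b^+\xi$ and $b^-\eta$ with $b\in B$. For pairs of elements of $B$, write $(b_1,b_1')<(b,b')$ if $|b|-|b_1|=|b'|-|b_1'|\in\N[I]\setminus\{0\}$. We need the following standard facts, for which see \cite[Chapters 14, 17, 20, 23--25]{lu} and \cite{k1,k2}.

\begin{Thm}\label{L}
Let $\zeta=\mu-\lambda$.
\begin{enumerate}
\item The vector $\xi\otimes\eta$ generates ${}^\omega\Lambda_\lambda\otimes\Lambda_\mu$, and its annihilator in $\dU1_\zeta$ is $\sum_i(\dU E_i^{\lambda_i+1}1_\zeta+\dU F_i^{\mu_i+1}1_\zeta)$.
\item The set $\dB=\{b\dia_\zeta b'\}$ is a bar invariant $\A$-basis of ${}_\A\dU$. The vector $(b\dia_\zeta b')(\xi\otimes\eta)$ is zero if $b^+\xi\otimes b'^-\eta=0$. Otherwise it lies in
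$$b^+\xi\otimes b'^-\eta+\sum_{(b_1,b_1')<(b,b')}q\Z[q]\,b_1^+\xi\otimes b_1'^-\eta .$$
Moreover, $b^+b'^-1_\zeta\in b\dia_\zeta b'+\sum_{(b_1,b_1')<(b,b')}\A\; b_1\dia_\zeta b_1'$.
\item Let $\mathcal L\subset\Lambda_\lambda\otimes\Lambda_\mu$ be the $\Z[q]$-span of the tensor products of canonical basis vectors. For $b\in B$, the vector $b^-(\eta_\lambda\otimes\eta_\mu)$ is congruent modulo $q\mathcal L$ to one of these tensor products or to zero.
\item Define $\tilde f_k(\theta_k^{(p)}x)=\theta_k^{(p+1)}x$ for $x\in\ker{}_kr$. Then $\tilde f_k$ preserves $\Z[q]B$ and induces an injection $B\to B$ modulo $q$. The anti-automorphism $\sigma$ of $\f$ which fixes the $\theta_i$ preserves $B$.
\end{enumerate}
\end{Thm}

The order $<$ may be used in (2) because the quasi-$R$-matrix has its components in the spaces $U^-_\nu\otimes U^+_\nu$, $\nu\in\N[I]$. It follows from (2) that a given non-zero element of $\dU1_\zeta$ does not kill $\xi\otimes\eta$ once all $\lambda_i$ are large.

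\section{The orthodox basis}

Fix a field $\Bbbk$ and polynomials $Q_{ij}(u,w)=Q_{ji}(w,u)\in\Bbbk[u,w]$ for $i\ne j$. We require $Q_{ij}$ to be homogeneous of degree $-2\,i\cdot j$, where $\deg u=2d_i$ and $\deg w=2d_j$, and to contain $u^{-a_{ij}}$ with a non-zero coefficient. We call $(\Bbbk,Q)$ {\em geometric} if the datum is symmetric, $\Bbbk$ has characteristic zero, and $Q_{ij}=(w-u)^{h_{ij}}(u-w)^{h_{ji}}$ for a quiver with $h_{ij}$ arrows from $i$ to $j$.

For $\nu\in\N[I]$, let $R(\nu)$ be the corresponding Khovanov--Lauda--Rouquier algebra. It has an idempotent $e(\mathbf a)$ for each sequence $\mathbf a$ in $I$ of content $\nu$. By \cite{kl1,kl2}, its graded simple modules are absolutely simple, and the Grothendieck groups of graded projective modules add up to ${}_\A\f$. Let $C$ be the bar invariant basis of $\f$ given by the self-dual indecomposable projective modules. For $c\in C$, let $e_c$ be a corresponding primitive idempotent.

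\begin{Thm}\label{R}
The following hold.
\begin{enumerate}
\item {\rm(\cite{kl1,kl2})} For $c\in C$, we have $r(c)\in\sum_{c',c''\in C}\A_+\,c'\otimes c''$.
\item {\rm(\cite{kk})} Let $y$ be the dot on the last strand. If $c\notin\f\theta_i^{m+1}$, then $e_c$ is not in the ideal generated by the elements $y^me(\mathbf a)$ with $\mathbf a$ ending in $i$.
\item {\rm(\cite{vv,r2})} If $(\Bbbk,Q)$ is geometric, then $C=B$.
\end{enumerate}
\end{Thm}

Part (2) is the categorification of $\Lambda_\mu$ by cyclotomic quotients, applied with $\mu_i=m$ and all other $\mu_j$ large.

Let $\mathcal U$ be the graded, idempotent complete Kac--Moody $2$-category attached to $(\Bbbk,Q)$ \cite{kl3,r1,br}. Its $1$-morphisms are the summands of sums of shifted words in the $E_i$ and $F_i$. We write $\END$ for endomorphisms of all degrees. Let $\Pi$ be the polynomial ring on the bubbles, whose generators have positive degree. The next theorem was proved by Khovanov and Lauda \cite[\S3]{kl3} under a non-degeneracy hypothesis, which was established in general by Webster \cite{w2}; see also \cite{du,lee}.

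\begin{Thm}\label{U}
The following hold.
\begin{enumerate}
\item The $2$-morphisms between two words form a free $\Pi$-module, with the bubbles placed at the far right, or at the far left. A basis is obtained by choosing any reduced diagram for each matching of the endpoints, and placing an arbitrary number of dots at a chosen point of each strand.
\item The Krull--Schmidt theorem holds in $\mathcal U$, and the Grothendieck ring is ${}_\A\dU$. The reflection of diagrams in a horizontal line gives a duality which induces the bar involution.
\item Let $x=\bigoplus E_{\mathbf a}F_{\mathbf a'}1_\zeta$, summed over the sequences of contents $\nu$ and $\nu'$. Let $\mathcal N\subset\END(x)$ be the ideal generated by the bubbles of positive degree at the far right and by the maps which factor through shorter words. Then $\END(x)/\mathcal N\cong R(\nu)\otimes R(\nu')$.
\item For $c,c'\in C$, the $1$-morphism $c^+c'^-1_\zeta$ has a unique indecomposable summand $P_\zeta(c,c')$ whose idempotent is $e_c\otimes e_{c'}$ modulo $\mathcal N$. These are all the self-dual indecomposable $1$-morphisms, without repetition. The other summands of $c^+c'^-1_\zeta$ are shifts of $P_\zeta(c_1,c_1')$ with $(c_1,c_1')$ of smaller total length.
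\end{enumerate}
\end{Thm}

\begin{Def}
The orthodox basis $\dC=\dC(\Bbbk,Q)$ is the bar invariant $\A$-basis of ${}_\A\dU$ formed by the classes of the $P_\zeta(c,c')$.
\end{Def}

\begin{Lem}\label{easy}
The following hold.
\begin{enumerate}
\item The product of $\dC$ is positive.
\item For $c\in C$, we have $c^\pm1_\zeta\in\dC$.
\item Extend the datum and the parameters to a set $\tilde I\supset I$, and let $\tilde\zeta\in\Z^{\tilde I}$ restrict to $\zeta$. Then the embedding $x^+y^-1_\zeta\mapsto x^+y^-1_{\tilde\zeta}$ takes $\dC\cap\dU1_\zeta$ into the orthodox basis for $\tilde I$.
\end{enumerate}
\end{Lem}

\pof The product comes from composition of $1$-morphisms, which gives (1). In (2) and (3) the $1$-morphism in question is self-dual. By Theorem~\ref{U}(1), its endomorphism algebra has the form $A\otimes\Pi'$. Here $A$ is graded and bounded below, $A_0$ is local, and $\Pi'$ is a polynomial ring on bubbles of positive degree. The degree zero part of $A\otimes\Pi'_{>0}$ is nilpotent, because $A$ is bounded below. Hence $(A\otimes\Pi')_0$ is local, and the $1$-morphism is indecomposable. \qed

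\section{The case of a single vertex}

For $i\in I$ and $\zeta\in X$, put $n=|\zeta_i|$ and
$$J_i(\zeta)=\begin{cases}\dU E_i1_\zeta+\dU F_i^{n+1}1_\zeta&\text{if }\zeta_i\ge0,\\ \dU F_i1_\zeta+\dU E_i^{n+1}1_\zeta&\text{if }\zeta_i\le0.\end{cases}$$
The next lemma can also be extracted from Webster's categorification of ${}^\omega\Lambda_\lambda\otimes\Lambda_\mu$ \cite{w1,w2,lee}. We give a direct proof.

\begin{Lem}\label{ideal}
The left ideal $J_i(\zeta)$ is spanned by a subset of $\dC$.
\end{Lem}

\pof We assume that $\zeta_i=n\ge0$. For the other case, interchange $E$ and $F$. Let $S$ be the set of elements of $\dC$ which occur in $uE_i1_\zeta$ for some word $u$. The identity
$$F_iF_i^{(n+1)}E_i1_\zeta=E_iF_iF_i^{(n+1)}1_\zeta+[n+2]_iF_i^{(n+1)}1_\zeta$$
and Lemma~\ref{easy}(1) show that $J_i(\zeta)$ is contained in the span of $S$.

Call $(c,c')$ admissible if $c\notin\f\theta_i$ and $c'\notin\f\theta_i^{n+1}$. Since $c^+c'^-1_\zeta\equiv c'^-c^+1_\zeta$ modulo shorter words, induction on the length shows that the $P_\zeta(c,c')$ with $(c,c')$ admissible span $\dU1_\zeta/J_i(\zeta)$. It suffices to prove that none of them lies in $S$. They are then linearly independent modulo the span of $S$, so this span equals $J_i(\zeta)$.

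Let $(c,c')$ be admissible, and let $x$ and $\mathcal N$ be as in Theorem~\ref{U}(3), with $\nu=|c|$ and $\nu'=|c'|$. Let $\mathcal N'$ be the ideal generated by $\mathcal N$, by the identities of the summands $E_{\mathbf a}F_{\mathbf a'}1_\zeta$ with $\mathbf a$ ending in $i$, and by $n$ dots on the last strand of the summands with $\mathbf a'$ ending in $i$. By Theorem~\ref{R}(2), the idempotent of $P_\zeta(c,c')$ is not in $\mathcal N'$. So it is enough to show that $\mathcal N'$ contains every endomorphism of $x$ which factors through some $uE_i1_\zeta$.

Since $E_i$ and $F_i$ are biadjoint up to shift, such an endomorphism has the form
$$\Tr(\phi):\ x\longrightarrow xF_iE_i\xrightarrow{\ \phi E_i\ }xF_iE_i\longrightarrow x,\qquad\phi\in\END(xF_i).$$
The first and last arrows are a cup and a cap, each of degree $d_i(n+1)$. The operation $\Tr$ commutes with composition, on either side, with maps of the form $hF_i$. Placing the bubbles at the far left, we may therefore assume that $\phi$ is one of the dotted reduced diagrams of Theorem~\ref{U}(1). We are free to choose these diagrams.

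Suppose that the matching has a cap. Take a cap with no other cap nested inside it, and draw it next to the bottom boundary. If it does not end at the last letter, then $\phi=\phi'\circ(hF_i)$, where $h$ maps to a word shorter than $x$. If it does, its other end is a letter $E_i$. Then $\phi=\phi'\circ(hF_i)$, where $h$ moves this letter to the end of $E_{\mathbf a}$. In both cases $\Tr(\phi)=\Tr(\phi')\circ h\in\mathcal N'$.

If the matching has no cap, it has no cup either. Then we can draw $\phi=(hF_i)\circ\phi_0\circ(h'F_i)$ with $h,h'\in\END(x)$, where $\phi_0$ is either $k\ge0$ dots on the last strand or the crossing of the last two strands, both labelled $F_i$. In the first case $\Tr(\phi_0)$ is a bubble of degree $2d_i(n+1+k)>0$. In the second it is an endomorphism of the last letter $F_i1_\zeta$ of $x$, of degree $2d_i(n+1)-2d_i=2d_in$. Modulo bubbles of positive degree, this is a multiple of $n$ dots. Again $\Tr(\phi)\in\mathcal N'$. \qed

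\begin{Def}
A vector $m$ of weight $\zeta$ in an integrable module is called good if its annihilator in $\dU1_\zeta$ is spanned by a subset of $\dC$. We then put $\dC(m)=\{Pm\mid P\in\dC\}\setminus\{0\}$.
\end{Def}

If $m$ is good, the non-zero vectors $Pm$ are distinct and form a basis of $\dU m$. By Theorem~\ref{L}(1) and Lemma~\ref{ideal},
\begin{equation}\label{good}
\xi_{-\lambda}\otimes\eta_\mu\ \text{ is good whenever }\lambda_i\mu_i=0\text{ for all }i,
\end{equation}
because its annihilator is then $\sum_iJ_i(\mu-\lambda)$. In particular, $\xi_{-\lambda}$ and $\eta_\mu$ are good.

\begin{Lem}[Reflection]\label{refl}
Let $m$ be a good vector of weight $\zeta$, and let $n=|\zeta_i|$. Suppose that either $E_im=0$ and $m'=F_i^{(n)}m$, or $F_im=0$ and $m'=E_i^{(n)}m$. Then $m'$ is good and $\dC(m')=\dC(m)$.
\end{Lem}

\pof The two cases are alike, so let $E_im=0$ and $m\ne0$. Then $\zeta_i=n$. Put $\zeta'=\zeta-n\alpha_i$. By Lemma~\ref{ideal}, the modules $V=\dU1_\zeta/J_i(\zeta)$ and $V'=\dU1_{\zeta'}/J_i(\zeta')$ inherit bases from $\dC$. By the representation theory of $U_v(\mathfrak{sl}_2)$, right multiplication by $F_i^{(n)}1_\zeta$ and by $E_i^{(n)}1_{\zeta'}$ gives mutually inverse maps $\alpha:V'\to V$ and $\beta:V\to V'$. Their matrix entries are bar invariant and lie in $\A_+$.

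Let $p'$ be a basis element of $V'$, and write $\alpha(p')=\sum a_pp$ with all $a_p\ne0$. No cancellation is possible in $p'=\sum a_p\beta(p)$. Hence $\beta(p)=b_pp'$ with $0\neq b_p\in\A_+$ for each of these $p$, and $\sum a_pb_p=1$. So there is only one $p$, and $a_p$ is a power of $v$. Bar invariance gives $a_p=1$.

Thus $\alpha$ is a bijection between the two bases. The kernel of $V\to\dU m$, $u\mapsto um$, is spanned by basis elements, and the composite of this map with $\alpha$ is $u\mapsto um'$. Both assertions follow. \qed

\section{The thickening}

Add one vertex to the datum. That is, let $\tilde I=I\sqcup\{0\}$ and
$$0\cdot0=2,\qquad i\cdot0=-d_i,\qquad Q_{i0}(u,w)=u-w^{d_i}\qquad(i\in I).$$
This is a Cartan datum, with $a_{i0}=-1$ and $a_{0i}=-d_i$. The new parameters are geometric if the old ones are. Objects attached to $\tilde I$ carry a tilde. Lemma~\ref{easy}(3) lets us regard elements of $\dC$ as elements of the larger orthodox basis. In this section and the next, ``good'' and $\dC(m)$ refer to the larger algebra.

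Let $\zeta\in X$, and let $n\ge0$ satisfy $n\ge\zeta_i$ for all $i\in I$. Define dominant weights $\lambda,\mu\in\Z^{\tilde I}$ by
$$\lambda_i=n-\zeta_i,\quad\mu_i=0\quad(i\in I),\qquad\lambda_0=0,\quad\mu_0=n.$$
In the module $T(\zeta,n)={}^\omega\tilde\Lambda_\lambda\otimes\tilde\Lambda_\mu$, consider the vectors
$$t=\xi\otimes\eta,\qquad s=F_0^{(n)}t=\xi\otimes\eta^\circ,\qquad\text{where }\eta^\circ=F_0^{(n)}\eta.$$
The line through $\eta$ is a trivial $U$-module. The vector $\eta^\circ$ is a highest weight vector for $U$, of weight $n\rho=(n,\dots,n)$. Hence, as $U$-modules,
\begin{equation}\label{Us}
Us=U\xi\otimes U\eta^\circ\cong{}^\omega\Lambda_{n\rho-\zeta}\otimes\Lambda_{n\rho}.
\end{equation}
In particular, a given non-zero element of $\dU1_\zeta$ does not kill $s$ when $n$ is large.

Let $W$ be the Weyl group of $I$. For a reduced expression $w=s_{i_k}\cdots s_{i_1}$, put
$$\xi_w=E_{i_k}^{(p_k)}\cdots E_{i_1}^{(p_1)}\xi,\qquad t_w=E_{i_k}^{(p_k)}\cdots E_{i_1}^{(p_1)}t=\xi_w\otimes\eta,$$
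where $p_l=(s_{i_{l-1}}\cdots s_{i_1}\lambda)_{i_l}$. These are the usual extremal vectors, and each $E_{i_l}^{(p_l)}$ is applied to a vector killed by $F_{i_l}$.

\begin{Prop}\label{key}
The vectors $t$, $s$ and $t_w$ are good, and $\dC(t)=\dC(s)=\dC(t_w)$. If $P\in\dC\cap\dU1_\zeta$ and $Ps\ne0$, then
$$Ps=c^-t_w\qquad\text{for some }w\in W\text{ and }c\in\tilde C.$$
\end{Prop}

\pof The first statement follows from (\ref{good}) and Lemma~\ref{refl}, since $E_0t=0$.

The space $\sum_wU^-\xi_w$ is stable under each $E_i$, $i\in I$. Indeed, $E_iU^-\xi_w\subset U^-\xi_w+U^-E_i\xi_w$, and $E_i\xi_w$ is either zero or lies in $U^-\xi_{s_iw}$. Hence this space is $U\xi$. As $F_0$ commutes with $U^+$, we get
$$Us=U^-U^+F_0^{(n)}t=U^-F_0^{(n)}(U\xi\otimes\eta)\subset\sum_w\tilde U^-t_w.$$
The right hand side is spanned by the non-zero vectors $c^-t_w$. By Lemma~\ref{easy}(2), these belong to the basis $\dC(t)$. The vector $Ps$ belongs to the same basis, so it is one of them. \qed

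\section{The positivity}

\begin{Thm}\label{pos}
For every Cartan datum, every field $\Bbbk$ and every choice of $Q$, the product and the coproduct of the basis $\dC(\Bbbk,Q)$ of $\dU$ are positive.
\end{Thm}

\pof The product was dealt with in Lemma~\ref{easy}. Let $P\in\dC\cap\dU1_{\zeta'+\zeta''}$, and write
$$\Delta_{\zeta',\zeta''}(P)=\sum\hat m^{P',P''}\,P'\otimes P''$$
as a finite sum over $P',P''\in\dC$. Put $T'=T(\zeta',n)$, $T''=T(\zeta'',n)$ and $T=T(\zeta'+\zeta'',2n)$, and mark the vectors of Section~5 accordingly. Take $n$ so large that $P's'\ne0$ and $P''s''\ne0$ for all terms of the sum, and $Ps\ne0$.

We have $\lambda=\lambda'+\lambda''$ and $\mu=\mu'+\mu''$. By the formula for the coproduct of a divided power, $t'\otimes t''$ is killed by $E_j^{\lambda_j+1}$ and $F_j^{\mu_j+1}$ for all $j\in\tilde I$. So Theorem~\ref{L}(1) gives a homomorphism of $\tilde U$-modules
$$\chi:T\longrightarrow T'\otimes T'',\qquad\chi(t)=t'\otimes t''.$$
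Each divided power in the definition of $s$ or $t_w$ has as exponent the sum of the corresponding exponents for $T'$ and $T''$, and these two are maximal. Only one term of its coproduct survives. Hence, up to powers of $v$, we have $\chi(s)=s'\otimes s''$ and $\chi(t_w)=t_w'\otimes t_w''$.

Now write $Ps=c^-t_w$ as in Proposition~\ref{key}, and apply $\chi$. For some integer $k$,
$$\sum\hat m^{P',P''}\,P's'\otimes P''s''=v^k\,\Delta(c^-)(t'_w\otimes t''_w).$$
By (\ref{delta}) and Theorem~\ref{R}(1), the right hand side is an $\A_+$-combination of vectors $c'^-t'_w\otimes c''^-t''_w$ with $c',c''\in\tilde C$. Each of these is zero or a member of the basis $\dC(t')\otimes\dC(t'')$. The vectors $P's'\otimes P''s''$ on the left are distinct members of that basis. Therefore $\hat m^{P',P''}\in\A_+$. \qed

\medskip

Proposition~\ref{key} also identifies the basis in the geometric case.

\begin{Thm}\label{same}
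If the Cartan datum is symmetric and $(\Bbbk,Q)$ is geometric, then $\dC=\dB$. That is, Lusztig's canonical basis consists of the classes of the self-dual indecomposable $1$-morphisms of $\mathcal U$.
\end{Thm}

\pof By Theorem~\ref{R}(3), we have $C=B$ and $\tilde C=\tilde B$. Let $P\in\dC\cap\dU1_\zeta$, and write $P=\sum p_{\dot b}\,\dot b$ with $\dot b\in\dB$ and with non-zero bar invariant $p_{\dot b}\in\A$. We work in $T(\zeta,n)$, with $n$ so large that neither $P$ nor any of these $\dot b$ kills $s$. By a {\em pure tensor} we mean the tensor product of a canonical basis vector of ${}^\omega\tilde\Lambda_\lambda$ and one of $\tilde\Lambda_\mu$. Let $\mathcal L$ be the $\Z[q]$-span of the pure tensors.

By Lemma~\ref{easy}(2), the bases $\dC(\xi)$ and $\dC(\eta)$ contain the canonical bases of the two factors, and so coincide with them. By Lemma~\ref{refl},
\begin{equation}\label{ext}
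\text{for }c\in\tilde B,\text{ each of }c^-\xi_w\text{ and }c^-\eta^\circ\text{ is zero or a canonical basis vector.}
\end{equation}

Write $Ps=c^-t_w$ with $c\in\tilde B$. By (\ref{delta}), there are $f_{c',c''}\in\A$ such that
$$c^-(m\otimes\eta)=\sum_{c',c''\in\tilde B,\ c''^-\eta\ne0}f_{c',c''}\;c'^-m\otimes c''^-\eta$$
for every vector $m$ of every weight module. The coefficients do not depend on $m$, since in (\ref{delta}) the element $\tilde K_{-|c'|}$ acts on the second factor. First take $m=\eta_\kappa$ with all $\kappa_j$ large. Theorem~\ref{L}(3) shows that all $f_{c',c''}$ lie in $q\Z[q]$, with at most one exception, which lies in $1+q\Z[q]$. Next take $m=\xi_w$. By (\ref{ext}), we find that $Ps$ is congruent modulo $q\mathcal L$ to a pure tensor or to zero.

On the other hand, $B\subset\tilde B$ and (\ref{ext}) show that the canonical bases of the $U$-modules $U\xi$ and $U\eta^\circ$ are contained in those of ${}^\omega\tilde\Lambda_\lambda$ and $\tilde\Lambda_\mu$. By (\ref{Us}) and Theorem~\ref{L}(2), the vectors $\dot bs$ are therefore congruent modulo $q\mathcal L$ to distinct pure tensors.

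Comparing the highest powers of $v$ in $Ps=\sum p_{\dot b}\,\dot bs$ gives $p_{\dot b}\in\Z[q]$, hence $p_{\dot b}\in\Z$ by bar invariance. Reduction modulo $q\mathcal L$ now shows that the sum has a single term, with coefficient $1$. Thus $\dC\subset\dB$, and both sets are bases. \qed

\begin{Rem}
Theorems~\ref{pos} and \ref{same} contain the positivity of the coproduct of $\dB$ proved in \cite{jz,fl,fu,fh2} and that of the product proved in \cite{w1,fh3}. None of those results was used.
\end{Rem}

\section{The non-symmetric case}

We now return to $\dB$. For $f\in\Z((q))$, let $f^\natural$ be the unique bar invariant Laurent polynomial with $f-f^\natural\in q\Z[[q]]$. Fix $i\in I$. For $b,b'\in B$, put
$$D_\zeta(b,b')=v_i^{\zeta_i}\,v^{-i\cdot(|b'|-i)}\,\frac{q_i}{1-q_i^2}\;r_i(b)\otimes{}_ir(b'),$$
and expand its coefficients in the basis $B\otimes B$ as elements of $\Z((q))$.

\begin{Lem}\label{contr}
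Let $b_1,b_1'\in B$ have degrees $|b|-i$ and $|b'|-i$, and let $f$ be the coefficient of $b_1\otimes b_1'$ in $D_\zeta(b,b')$. Then the coefficient of $b_1\dia_\zeta b_1'$ in $b^+b'^-1_\zeta$ is $f^\natural$.
\end{Lem}

\pof Call the latter coefficient $\gamma$. It is bar invariant. Apply $b^+b'^-$ to $\xi_{-\lambda}\otimes\eta_\mu$, where $\mu-\lambda=\zeta$ and $\lambda$ is large. No pair lies strictly between $(b_1,b_1')$ and $(b,b')$. So by Theorem~\ref{L}(2), the coefficient of $b_1^+\xi\otimes b_1'^-\eta$ lies in $\gamma+q\Z[q]$.

By (\ref{delta}), the relevant component of $b^+(\xi\otimes b'^-\eta)$ is $v_i^{-\lambda_i}r_i(b)^+\xi\otimes E_ib'^-\eta$. By \cite[3.1.6]{lu},
$$E_ib'^-\eta=\frac{v_i^{\mu_i}v^{-i\cdot(|b'|-i)}\,{}_ir(b')^--v_i^{-\mu_i}\,r_i(b')^-}{v_i-q_i}\;\eta .$$
The first term contributes $f$. The second contributes a fixed series times $q_i^{\lambda_i+\mu_i}$, which lies in $q\Z[[q]]$ for large $\lambda$. \qed

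\begin{Lem}\label{string}
Let $k\in I$ and $c,c'\in B$ satisfy ${}_kr(c)=\kappa c'$ and ${}_kr(c')=0$, with $\kappa\in q\Z[q]$. Let $p\ge0$, and let $\gamma\in\A$ be bar invariant with $[p+1]_k\kappa-\gamma\in q\Z[q]$. Then $\theta_k^{(p)}c-\gamma\,\theta_k^{(p+1)}c'$ belongs to $B$ and is congruent to $\tilde f_k^pc$ modulo $q$.
\end{Lem}

\pof The element $c-\kappa\theta_kc'$ is killed by ${}_kr$. Hence
$$\tilde f_k^pc=\theta_k^{(p)}c-([p+1]_k\kappa-\kappa)\,\theta_k^{(p+1)}c'.$$
Since $\theta_k^{(p+1)}c'=\tilde f_k^{p+1}c'$ lies in $\Z[q]B$, the congruence follows. A bar invariant element of $\Z[q]B$ which is congruent to an element of $B$ is equal to it. \qed

\medskip

Suppose that the Cartan matrix is not symmetric. Choose $i,j$ with $i\cdot j<0$ and $d_i>d_j$. Let $a=-a_{ij}\ge1$, and let $n\ge1$ be the integer with
\begin{equation}\label{n}
nd_j<d_i\le(n+1)d_j .
\end{equation}
Put
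$$z=\theta_j^{(n+1)},\qquad b=\theta_j\theta_i\theta_j^{(n)},\qquad h=\frac{q_i\,[n+1]_j}{1-q_i^2},\qquad g=\bigl([n+1]_j\,h\bigr)^\natural .$$
The series $h$ begins with $q^{d_i-nd_j}$, so $h^\natural=0$. The series $[n+1]_jh$ has non-negative coefficients and begins with $q^{d_i-2nd_j}$, where $d_i-2nd_j\le0$. So $g$ is a {\em non-zero} element of $\A_+$. We also record that
\begin{equation}\label{der}
r_i(b)=q_i^{an}[n+1]_j\,z,\qquad{}_ir(b)=q_i^a[n+1]_j\,z,\qquad r_i(\theta_i^{(a+1)}z)=q_i^{an}\,\theta_i^{(a)}z .
\end{equation}

\begin{Lem}\label{elts}
The elements $\theta_i^{(p)}z$ for $p\ge0$, the element $b$, and the elements
$$y_1=\theta_i^{(a-1)}b,\qquad y_2=\theta_i^{(a)}b-[n+1]_j\,\theta_i^{(a+1)}z$$
belong to $B$. Moreover, $y_1\ne\theta_i^{(a)}z$, and $r_i(y_2)$ is a multiple of $y_1$.
\end{Lem}

\pof The monomials $\theta_i^{(p)}\theta_j^{(p')}=\tilde f_i^p\tilde f_j^{p'}1$ are bar invariant, so they lie in $B$. Apply Lemma~\ref{string} with $k=j$, $c=\theta_i\theta_j$, $\kappa=q_i^a$, $p=n$ and $\gamma=0$. This is allowed by (\ref{n}), and it gives $\sigma(b)=\theta_j^{(n)}\theta_i\theta_j\in B$. Hence $b\in B$.

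Next take $k=i$, $c=b$ and $\kappa=q_i^a[n+1]_j$. Both $[a]_iq_i^a$ and $[a+1]_iq_i^a-1$ lie in $q_i\Z[q_i]$, and $q_i[n+1]_j\in q\Z[q]$. So the lemma applies with $(p,\gamma)=(a-1,0)$ and with $(p,\gamma)=(a,[n+1]_j)$, giving $y_1,y_2\in B$.

The elements $b$ and $\theta_iz$ are different, as ${}_ir$ shows. Their images $y_1$ and $\theta_i^{(a)}z$ under the injection induced by $\tilde f_i^{a-1}$ are therefore different. Finally, $r_i(\theta_i^{(a)}b)$ is a multiple of $y_1$ plus $\theta_i^{(a)}r_i(b)$. By (\ref{der}), the last term equals $[n+1]_j\,r_i(\theta_i^{(a+1)}z)$. \qed

\medskip

Part (2) of the next theorem was suggested by Tsuchioka's example in type $C_3$ \cite{ts}.

\begin{Thm}\label{neg}
If the Cartan matrix is not symmetric, then neither the coproduct nor the product of $\dB$ is positive, even at $v=1$. More precisely:
\begin{enumerate}
\item The coefficient of $E_j^{(n+1)}1_{-n\alpha_j}\otimes F_j^{(n+1)}1_{n\alpha_j}$ in $\Delta_{-n\alpha_j,n\alpha_j}(b\dia_0b)$ is $-g$.
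\item The coefficient of $(\theta_i^{(a)}z)\dia_0z$ in $(E_i^{(a)}1_0)(b\dia_0b)$ is $-g$.
\end{enumerate}
\end{Thm}

\pof From (\ref{der}), together with $v^{-i\cdot(|b|-i)}=v_i^{a(n+1)}$ and $(\alpha_j)_i=-a$, we get
\begin{align}
&D_0(b,b)=[n+1]_j\,h\;z\otimes z,\label{d1}\\
&D_{-n\alpha_j}(b,\theta_i)=h\;z\otimes1,\qquad D_{n\alpha_j}(\theta_i,b)=h\;1\otimes z,\label{d2}\\
&D_0(\theta_i^{(a+1)}z,b)=h\;\theta_i^{(a)}z\otimes z.\label{d3}
\end{align}
Let $\mathcal F\subset\dU1_0$ be the span of the words in which fewer than $2(n+1)$ of the letters are $E_j$ or $F_j$. It is stable under left multiplication by $E_i$. By Theorem~\ref{L}(2), it is spanned by those $b_1\dia_0b_1'$ for which $j$ occurs fewer than $2(n+1)$ times in $|b_1|+|b_1'|$. The only pair below $(b,b)$ which fails this condition is $(z,z)$. So Lemma~\ref{contr} and (\ref{d1}) give
\begin{equation}\label{X}
b\dia_0b\equiv b^+b^-1_0-g\,z^+z^-1_0\pmod{\mathcal F}.
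\end{equation}

(1) The two tensor factors have degrees $(n+1)j$ and $-(n+1)j$ in $\Z[I]$, so $\mathcal F$ does not contribute. The element $z^+z^-1_0$ contributes $1$. A term of $\Delta(b^+b^-)$ has the right degrees only if all $E_j$ go to the first factor, all $F_j$ go to the second, and $E_i$ and $F_i$ go to the same factor. Up to scalars, these terms are
$$b^+F_i1_{-n\alpha_j}\otimes z^-1_{n\alpha_j}\qquad\text{and}\qquad z^+1_{-n\alpha_j}\otimes E_ib^-1_{n\alpha_j}.$$
By Lemma~\ref{contr} and (\ref{d2}), each contributes $h^\natural=0$. By (\ref{X}), the total is $-g$.

(2) Multiply (\ref{X}) by $E_i^{(a)}$. Modulo $\mathcal F$, the result is
$$y_2^+b^-1_0+[n+1]_j\,(\theta_i^{(a+1)}z)^+b^-1_0-g\,(\theta_i^{(a)}z)^+z^-1_0.$$
Again $\mathcal F$ does not contribute. By Lemma~\ref{elts}, $D_0(y_2,b)$ is a multiple of $y_1\otimes z$, and $y_1\ne\theta_i^{(a)}z$. So the first term contributes nothing, by Lemma~\ref{contr}. The second contributes $[n+1]_jh^\natural=0$, by (\ref{d3}). The third contributes $-g$. \qed

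\medskip

Examples: in type $B_2$ we have $b=\theta_j\theta_i\theta_j$ and $g=1$. In type $G_2$ we have $b=\theta_j\theta_i\theta_j^{(2)}$ and $g=v+v^{-1}$.

\medskip

Together with Section~6, this determines exactly when Lusztig's basis is positive.

\begin{Thm}\label{iff}
Let the Cartan datum be connected, and normalized so that the $d_i$ have no common divisor. The following are equivalent.
\begin{enumerate}
\item The datum is symmetric.
\item $\dB=\dC(\Bbbk,Q)$ for some $(\Bbbk,Q)$.
\item The product of $\dB$ is positive.
\item The coproduct of $\dB$ is positive.
\end{enumerate}
\end{Thm}

\pof Theorem~\ref{same} shows that (1) implies (2), and Theorem~\ref{pos} shows that (2) implies (3) and (4). If (1) fails, two adjacent vertices have different $d_i$. Then (3) and (4) fail by Theorem~\ref{neg}. \qed

\section{The quantum function algebras}

Let $G$ be a simply connected simple complex algebraic group. Its quantum function algebra $O_q(G)$ is the space of linear forms on $\dU$ spanned by the matrix coefficients of the finite dimensional weight modules. Its product and coproduct are the transposes of the coproduct and product of $\dU$. The last theorem extends the result of \cite{jz} on $O_q(SL(n))$ to every such $G$.

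\begin{Thm}
For every $(\Bbbk,Q)$, the linear forms dual to $\dC(\Bbbk,Q)$ are a basis of $O_q(G)$ with positive product and coproduct. The product of the dual canonical basis of $O_q(G)$ is positive if and only if $G$ is simply laced, and the same holds for its coproduct.
\end{Thm}

\pof For $\zeta\in X$ and large $n$, the module $Us$ of (\ref{Us}) is finite dimensional. By Proposition~\ref{key}, the non-zero vectors $Ps$ with $P\in\dC$ are distinct and form a basis of it. A given $P\in\dC\cap\dU1_\zeta$ does not kill $s$ when $n$ is large, so the form dual to $P$ is a matrix coefficient of $Us$.

Conversely, let $m$ be a vector of weight $\zeta$ in a finite dimensional module. By Theorem~\ref{L}(1), for large $n$ there is a homomorphism from $Us$ which sends $s$ to $m$. Hence $Pm\ne0$ for only finitely many $P$, and every matrix coefficient is a finite combination of the dual forms. The assertions now follow from Theorems~\ref{pos} and \ref{iff} by transposition. \qed

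\begin{thebibliography}{99}

\bibitem{br} J. Brundan, {\em On the definition of Kac--Moody 2-category}, Math. Ann. {\bf 364} (2016), 353--372.

\bibitem{du} B. Dupont, {\em Rewriting modulo isotopies in Khovanov--Lauda--Rouquier's categorification of quantum groups}, Adv. Math. {\bf 378} (2021).

\bibitem{fl} Z. Fan and Y. Li, {\em Positivity of canonical bases under comultiplication}, arXiv:1511.02434.

\bibitem{fh1} J. Fang and X. He, {\em Canonical bases of tensor products and positivity properties}, arXiv:2510.12154.

\bibitem{fh2} J. Fang and X. He, {\em Thickening realization and positivity properties of canonical bases}, arXiv:2609.06676.

\bibitem{fh3} J. Fang and X. He, {\em Multiplication from comultiplication in modified quantum groups}, arXiv:2611.41487.

\bibitem{fu} Q. Fu, {\em The comultiplication of modified quantum affine $\mathfrak{sl}_n$}, arXiv:1511.05745.

\bibitem{jz} H. P. Jakobsen and H. Zhang, {\em The exponential nature and positivity}, arXiv:math/0510289.

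\bibitem{kk} S.-J. Kang and M. Kashiwara, {\em Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. {\bf 190} (2012), 699--742.

\bibitem{k1} M. Kashiwara, {\em On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. {\bf 63} (1991), 465--516.

\bibitem{k2} M. Kashiwara, {\em Crystal bases of modified quantized enveloping algebra}, Duke Math. J. {\bf 73} (1994), 383--413.

\bibitem{kl1} M. Khovanov and A. Lauda, {\em A diagrammatic approach to categorification of quantum groups I}, Represent. Theory {\bf 13} (2009), 309--347.

\bibitem{kl2} M. Khovanov and A. Lauda, {\em A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. {\bf 363} (2011), 2685--2700.

\bibitem{kl3} M. Khovanov and A. Lauda, {\em A categorification of quantum $sl(n)$}, Quantum Topol. {\bf 1} (2010), 1--92.

\bibitem{lee} S.-H. Lee, {\em The crystal of the categorified quantum group}, arXiv:2609.30073.

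\bibitem{lu} G. Lusztig, {\em Introduction to quantum groups}, Progr. Math. {\bf 110}, Birkh\"auser, 1993.

\bibitem{r1} R. Rouquier, {\em 2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{r2} R. Rouquier, {\em Quiver Hecke algebras and 2-Lie algebras}, Algebra Colloq. {\bf 19} (2012), 359--410.

\bibitem{ts} S. Tsuchioka, answer to the MathOverflow question {\em When does Lusztig's canonical basis have non-positive structure coefficients?} (the $G_2$ phenomenon is attributed there to S. Yamane).

\bibitem{vv} M. Varagnolo and E. Vasserot, {\em Canonical bases and KLR-algebras}, J. Reine Angew. Math. {\bf 659} (2011), 67--100.

\bibitem{w1} B. Webster, {\em Canonical bases and higher representation theory}, Compos. Math. {\bf 151} (2015), 121--166.

\bibitem{w2} B. Webster, {\em Unfurling Khovanov--Lauda--Rouquier algebras}, arXiv:1603.06311.

\end{thebibliography}

\end{document}
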